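\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-strict singularity: a short proof]{A Short Proof of the Non-strict Singularity of Optimal Sobolev Embeddings for Lambda Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 47B60}
\keywords{Sobolev embeddings, optimal target spaces, Lambda spaces, strict singularity, truncation}

\begin{document}

\begin{abstract}
Lang and Mihula identified the optimal rearrangement-invariant target of the Sobolev space $V_0^m\Lambda^q_w(\Omega)$ for a class of sublimiting weights $w$. They showed that the resulting embedding is bounded from below on a copy of $\ell_q$, and so is not strictly singular.

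We give a short, elementary proof of their whole theorem. It rests on one formula for the norm of a dyadic step function. Combined with truncation, the formula gives the embedding. Applied to disjoint dilates of a single smooth bump, it gives both the copy of $\ell_q$ and the optimality of the target. No duality is used, all $q\in[1,\infty)$ are treated together, and two of the original assumptions on the weight are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^n$ be a bounded domain, $1\le m<n$, and $1\le p<n/m$. The classical theorem of Sobolev, Gagliardo, and Nirenberg embeds $W_0^{m,p}(\Omega)$ in $L^{p^*}(\Omega)$, where $p^*=np/(n-mp)$. The target can be reduced to the Lorentz space $L^{p^*,p}(\Omega)$ (see \cite{On:63,P:66,T:98}), but to no smaller rearrangement-invariant (r.i.) space. More generally, Kerman and Pick \cite{KP:06} described, for every r.i.\ space $X$, the smallest r.i.\ space $Y_X$ such that
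\begin{equation}\label{intro:emb}
V_0^mX(\Omega)\hookrightarrow Y_X(\Omega).
\end{equation}

One way to judge how badly such an embedding fails to be compact is to ask whether it is bounded from below on an infinite-dimensional subspace, that is, whether it fails to be \emph{strictly singular}. For $p<n/m$, this was shown to happen for $X=L^p$ in \cite{LM:23} and for $X=L^{p,q}$ in \cite{CLY,GLM:25}. Lang and Mihula \cite[Theorem~4.5]{LM} then treated the Lambda spaces $X=\Lambda^q_w$, $q\in[1,\infty)$, under an integral condition that keeps $X$ away from $L^{n/m}$. They proved that \eqref{intro:emb} takes the form
\begin{equation}\label{intro:Lambda}
V_0^m\Lambda^q_w(\Omega)\hookrightarrow\Lambda^q_{w_{opt}}(\Omega)
\end{equation}
and that it is bounded from below on a subspace isomorphic to $\ell_q$.

Their proof, the only one we know of in this generality, has three stages. Radial spikes that are extremal up to a constant are first obtained from a study of a Hardy operator between Lorentz and Marcinkiewicz endpoint spaces; this stage applies to more general r.i.\ spaces. Next, $Y_X$ is computed from its associate norm, separately for $q=1$ and $q>1$, using duality theorems for classical Lorentz spaces and weighted inequalities for supremum operators. Finally, a sequence of nested spikes is selected by induction, and their interactions are estimated.

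The purpose of this paper is to prove the same theorem without any of these stages. Section~\ref{sec:prel} lists the standard facts we use. In Section~\ref{sec:dyadic}, we show by the layer cake formula that the relevant Lambda norms of a step function with steps of measure $2^{-k}$ are equivalent to weighted $\ell_q$ norms of its values, in whatever order these values come (Proposition~\ref{prop:steps}). In Section~\ref{sec:main}, we deduce \eqref{intro:Lambda}, with $w_{opt}(t)=t^{-mq/n}w(t)$, from the $L^1$ Sobolev inequality (Proposition~\ref{prop:emb}). The main result, Theorem~\ref{thm:main}, follows by placing one bump on each of a sequence of disjoint balls with measures proportional to $2^{-k}$. The bumps span $\ell_q$ without any passage to a subsequence. As no dyadic scale is omitted, their combinations dominate every function from the target space, up to a rearrangement and a fixed dilation. This proves optimality as well.

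The ingredients have well-known precedents. The closest is the work of Chuah, Lang, and Yao \cite[Proposition~5 and Lemma~6]{CLY}, who used disjoint dilates of a bump, together with the power-weight case of our step-function formula, to treat $L^{p,q}$. We take the bumps from them, and observe that the exact scaling of the $L^{p,q}$ norm is not needed. Dyadic descriptions of Lorentz norms are also familiar in interpolation theory (cf.~\cite{K:93}), and the passage from an integral condition to a power bound is classical (see \cite{BaSt:56}). The truncation method is due to Maz'ya \cite{Mabook}. Truncation at values of the rearrangement is used in \cite{MMP:07,T:98}, and iteration of first-order embeddings in \cite{CPS:15,MMP:07}. For descriptions of optimal targets under assumptions on Boyd indices, see \cite{MMP:07,MP:04}. Our contribution is the short route to the complete theorem that results from combining these ideas.

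\section{Preliminaries}\label{sec:prel}

As in \cite{LM}, $\Omega\subseteq\R^n$ is a bounded domain normalized by $|\Omega|=1$. The notation $A\lesssim B$ means that $A\le CB$ with $C$ depending at most on $m$, $n$, $q$, $w$, and $\Omega$, unless stated otherwise, and $A\approx B$ means $A\lesssim B\lesssim A$. Sequences are indexed by $\N=\{1,2,\dots\}$. We write
\[
t_k=2^{-k},\quad k=0,1,2,\dots
\]

\subsection{Rearrangement-invariant spaces and Lambda spaces}
Let $R$ be $\Omega$ or $(0,1)$. For a measurable, a.e.\ finite function $f$ on $R$, put
\[
\mu_f(\lambda)=|\{|f|>\lambda\}|,\quad f^*(t)=\inf\{\lambda>0:\mu_f(\lambda)\le t\},\quad f^{**}(t)=\frac1t\int_0^tf^*(s)\dd s.
\]
Then $f^*\le f^{**}$, the map $f\mapsto f^{**}$ is subadditive, and
\begin{equation}\label{prel:inverse}
f^*(t)>\lambda\quad\text{if and only if}\quad t<\mu_f(\lambda).
\end{equation}
An \emph{r.i.\ space} is a Banach function space $Z$ over $R$, in the sense of \cite{BS}, whose norm depends only on $f^*$. It is contained in $L^1$. We use two textbook properties of such spaces. First, dilations are bounded \cite[Chapter~3, Proposition~5.11]{BS}: for $K\ge1$,
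\begin{equation}\label{prel:dilation}
\mu_f\le K\mu_g\quad\text{implies}\quad\|f\|_Z\le K\|g\|_Z.
\end{equation}
Second, averaging is a contraction \cite[Chapter~2, Theorem~4.8]{BS}: for pairwise disjoint sets $E_k$ of positive measure,
\begin{equation}\label{prel:averaging}
\Big\|\sum_k\Big(\frac1{|E_k|}\int_{E_k}|f|\Big)\chi_{E_k}\Big\|_Z\le\|f\|_Z.
\end{equation}

A \emph{weight} is a measurable function $w\ge0$ on $(0,1)$ whose primitive $W(t)=\int_0^tw$ is positive and finite on $(0,1]$. For $q\in[1,\infty)$, the \emph{Lambda space} $\Lambda^q_w$ consists of the functions for which
\begin{equation}\label{prel:cake}
\|f\|_{\Lambda^q_w}^q=\int_0^1f^*(t)^qw(t)\dd t=\int_0^\infty W(\mu_f(\lambda))\,q\lambda^{q-1}\dd\lambda
\end{equation}
is finite. The second equality follows from \eqref{prel:inverse} and Fubini's theorem. We call $\Lambda^q_w$ \emph{normable} if $\|\cdot\|_{\Lambda^q_w}$ is equivalent to the norm of an r.i.\ space. We then regard it as an r.i.\ space, in which \eqref{prel:dilation} and \eqref{prel:averaging} hold up to constants. In \cite{LM}, normability is assumed in the equivalent form (see \cite{CGS:96,GS:14,S:90})
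\begin{equation}\label{prel:normable}
\begin{cases}
W(t)/t\lesssim W(s)/s\quad\text{for $0<s\le t\le1$}&\text{if $q=1$},\\
\int_0^tW(s)^{1-q'}s^{q'-1}\dd s\lesssim t^{q'}W(t)^{1-q'}\quad\text{for $0<t<1$}&\text{if $q>1$},
\end{cases}
\end{equation}
where $q'=q/(q-1)$. We use \eqref{prel:normable} only through normability.

\subsection{Sobolev spaces and optimal targets}
For an r.i.\ space $X$, the space $V_0^mX(\Omega)$ consists of the functions $u$ on $\Omega$ whose extension by zero is $m$ times weakly differentiable in $\R^n$ and for which $\|u\|_{V_0^mX(\Omega)}=\|\,|\nabla^mu|\,\|_X<\infty$. The extension has compact support, so it lies in $W^{m,1}(\R^n)$. An r.i.\ space $Y$ is the \emph{optimal target} $Y_X$ if $V_0^mX(\Omega)\hookrightarrow Y$, and if $Y\hookrightarrow Z$ for every r.i.\ space $Z$ with $V_0^mX(\Omega)\hookrightarrow Z$. This determines $Y_X$ up to equivalence of norms.

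The only embedding theorem that we take for granted is the $L^1$ Sobolev inequality (e.g., see \cite{Mabook})
\begin{equation}\label{prel:GN}
\|v\|_{L^{n/(n-1)}(\R^n)}\lesssim\|\nabla v\|_{L^1(\R^n)}\quad\text{for every $v\in W^{1,1}(\R^n)$}.
\end{equation}

\subsection{Strict singularity}
A bounded linear operator $T\colon A\to B$ between Banach spaces is \emph{strictly singular} unless there are $c>0$ and an infinite-dimensional subspace of $A$ on which $\|Tx\|_B\ge c\|x\|_A$.

\section{Sublimiting Weights and Dyadic Step Functions}\label{sec:dyadic}

From now on, $1\le m<n$, $q\in[1,\infty)$, and $w$ is a weight satisfying \eqref{prel:normable} and
\begin{equation}\label{E:sublimiting}
\int_t^1\frac{s^{-1+\frac mn}}{W(s)^{1/q}}\dd s\lesssim\frac{t^{\frac mn}}{W(t)^{1/q}}\quad\text{for every $t\in(0,1)$}.
\end{equation}
For $j=0,\dots,m$, set
\[
w_j(t)=t^{-\frac{jq}n}w(t),\qquad\varphi_j(t)=t^{-\frac jn}W(t)^{\frac1q},\qquad X_j=\Lambda^q_{w_j},
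\]
and let $W_j$ be the primitive of $w_j$. Thus $X_0=\Lambda^q_w$, and $X_m$ will turn out to be its optimal target. We first record what the two assumptions say about these spaces.

\begin{proposition}\label{prop:weights}
There is $\delta>0$ such that, for $j=0,\dots,m$,
\begin{equation}\label{E:powers}
\Big(\frac st\Big)^{1-\frac jn}\lesssim\frac{\varphi_j(s)}{\varphi_j(t)}\lesssim\Big(\frac st\Big)^\delta\quad\text{for all $0<s\le t\le1$}.
\end{equation}
Moreover, $w_j$ is a weight, $W_j\approx\varphi_j^q$ on $(0,1]$, and $X_j$ is normable.
\end{proposition}

\begin{proof}
The lower bound in \eqref{E:powers} amounts to $\varphi_0(t)\lesssim(t/s)\varphi_0(s)$, which is \eqref{prel:dilation} for $\chi_{(0,t)}$ and $\chi_{(0,s)}$ in $X_0$.

It suffices to prove the upper bound for $j=m$, since the quotient in \eqref{E:powers} is nondecreasing in $j$. Put $F(t)=\int_t^1\frac{\mathrm ds}{s\varphi_m(s)}$. By \eqref{E:sublimiting}, there is $\delta>0$ such that
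\[
\delta F(t)\le\frac1{\varphi_m(t)}=-tF'(t),
\]
so $t^\delta F(t)$ is nonincreasing. For $t\le1/2$, the lower bound in \eqref{E:powers} gives $F(t)\ge\int_t^{2t}\frac{\mathrm ds}{s\varphi_m(s)}\gtrsim1/\varphi_m(t)$. Hence $\varphi_m(s)/\varphi_m(t)\approx F(t)/F(s)\le(s/t)^\delta$ for $s\le t\le1/2$. The bound extends to $t\le1$ because $\varphi_m\approx1$ on $[1/2,1]$.

Next, splitting $(0,t)$ dyadically and using \eqref{E:powers}, we get
\[
\varphi_j(t)^q\le W_j(t)\lesssim\sum_{k=0}^\infty\varphi_j(2^{-k}t)^q\lesssim\varphi_j(t)^q.
\]

Finally, let $j\ge1$. For $s\in(0,1)$, the function $t\mapsto f^*(st)$ on $(0,1)$ has distribution function $\min\{1,\mu_f/s\}$. By \eqref{prel:cake} and the lower bound in \eqref{E:powers}, its norm in $L^q(w_j)$ is $\lesssim s^{j/n-1}\|f\|_{X_j}$. Since $f^{**}(t)=\int_0^1f^*(st)\dd s$, Minkowski's inequality gives
\[
\|f\|_{X_j}\le\|f^{**}\|_{L^q(w_j)}\lesssim\|f\|_{X_j},
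\]
and the middle expression is an r.i.\ norm.
\end{proof}

The next proposition is our main tool. Note that the coefficients need not be monotone and the sets need not be disjoint.

\begin{proposition}\label{prop:steps}
Let $0\le j\le m$ and $\kappa>0$. If $E_k\subseteq R$ are sets with $|E_k|=\kappa t_k$, and $c_k\in[0,\infty)$, $k\in\N$, then
\begin{equation}\label{E:steps}
\Big\|\sup_kc_k\chi_{E_k}\Big\|_{X_j}\approx\big\|\{c_k\varphi_j(t_k)\}\big\|_{\ell_q},
\end{equation}
with constants depending also on $\kappa$. In particular, for every $f$,
\begin{equation}\label{E:discrete}
\|f\|_{X_j}\approx\big\|\{f^*(t_k)\varphi_j(t_k)\}\big\|_{\ell_q}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g=\sup_kc_k\chi_{E_k}$ and $\lambda>0$. The set $\{g>\lambda\}$ is the union of those $E_k$ for which $c_k>\lambda$. If $l$ is the least such index, then $\kappa t_l\le\mu_g(\lambda)\le2\kappa t_l$. Proposition~\ref{prop:weights} therefore gives
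\[
W_j(\mu_g(\lambda))\approx\varphi_j(t_l)^q\approx\sum_{k\colon c_k>\lambda}\varphi_j(t_k)^q,
\]
the last sum being dominated by a geometric series. If there is no such index, both outer expressions vanish. Integrating against $q\lambda^{q-1}\dd\lambda$ and using \eqref{prel:cake}, we obtain \eqref{E:steps}. Now \eqref{E:discrete} follows, because on $(0,1)$
\[
\sup_kf^*(t_k)\chi_{(0,t_k)}\le f^*\le\sup_kf^*(t_k)\chi_{(0,2t_k)}.\qedhere
\]
\end{proof}

\section{The Optimal Embedding and Its Non-strict Singularity}\label{sec:main}

We begin with the embedding itself, which we prove one derivative at a time.

\begin{proposition}\label{prop:emb}
We have $V_0^mX_0(\Omega)\hookrightarrow X_m(\Omega)$.
\end{proposition}

\begin{proof}
Let $u\in V_0^mX_0(\Omega)$, $0\le j<m$, and $v=|\nabla^{m-j-1}u|$. Then $v\in W^{1,1}(\R^n)$, $v=0$ a.e.\ outside $\Omega$, and $|\nabla v|\lesssim|\nabla^{m-j}u|$. It is enough to show that
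\begin{equation}\label{E:one_step}
\|v\|_{X_{j+1}}\lesssim\|\nabla v\|_{X_j},
\end{equation}
since these $m$ inequalities combine to $\|u\|_{X_m}\lesssim\|\nabla^mu\|_{X_0}$.

Put $a_k=v^*(t_k)$, so that $0=a_0\le a_1\le\cdots$. With level sets taken in $\Omega$, we have $|\{v>a_k\}|\le t_k\le|\{v\ge a_k\}|$. We can thus successively choose sets $\Omega=G_0\supseteq G_1\supseteq\cdots$ such that
\[
|G_k|=t_k\quad\text{and}\quad\{v>a_k\}\subseteq G_k\subseteq\{v\ge a_k\}.
\]
(The nesting is automatic if $a_k>a_{k-1}$; otherwise take $G_k$ between $\{v>a_k\}$ and $G_{k-1}$.) The sets $E_k=G_{k-1}\setminus G_k$, $k\in\N$, are disjoint, and $|E_k|=t_k$. Let $b_k$ be the average of $|\nabla v|$ over $E_k$.

The truncation $\min\{v,a_k\}-\min\{v,a_{k-1}\}$ equals $a_k-a_{k-1}$ on $G_k$. Its gradient is $\chi_{\{a_{k-1}<v<a_k\}}\nabla v$, which vanishes outside $E_k$. Hence \eqref{prel:GN} gives $(a_k-a_{k-1})t_k^{1-1/n}\lesssim t_kb_k$, that is,
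\[
a_k-a_{k-1}\lesssim t_k^{1/n}b_k.
\]
We sum these inequalities and use \eqref{E:powers} and the identity $t^{1/n}\varphi_{j+1}(t)=\varphi_j(t)$ to get
\[
a_k\varphi_{j+1}(t_k)\lesssim\sum_{i=1}^kt_i^{1/n}b_i\,\varphi_{j+1}(t_k)\lesssim\sum_{i=1}^k2^{-\delta(k-i)}\,b_i\varphi_j(t_i).
\]
Convolution with a summable sequence is bounded on $\ell_q$. Therefore, by \eqref{E:discrete}, \eqref{E:steps}, and \eqref{prel:averaging} in the normable space $X_j$,
\[
\|v\|_{X_{j+1}}\lesssim\big\|\{b_k\varphi_j(t_k)\}\big\|_{\ell_q}\approx\Big\|\sum_kb_k\chi_{E_k}\Big\|_{X_j}\lesssim\|\nabla v\|_{X_j}.
\]
This is \eqref{E:one_step}.
\end{proof}

We can now prove the theorem of Lang and Mihula.

\begin{theorem}\label{thm:main}
Let $1\le m<n$ and $q\in[1,\infty)$, and let $w$ be a weight satisfying \eqref{prel:normable} and \eqref{E:sublimiting}. Then $w_{opt}(t)=t^{-mq/n}w(t)$ is a weight with
\begin{equation}\label{E:Wopt}
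W_{opt}(t)\approx t^{-\frac mnq}W(t)\quad\text{for every $t\in(0,1)$},
\end{equation}
the space $\Lambda^q_{w_{opt}}(\Omega)$ is the optimal target $Y_X(\Omega)$ for $X=\Lambda^q_w$, and the embedding
\begin{equation}\label{E:main_emb}
V_0^m\Lambda^q_w(\Omega)\hookrightarrow\Lambda^q_{w_{opt}}(\Omega)
\end{equation}
is not strictly singular.

More precisely, there are constants $c,C>0$ and nonzero functions $u_k\in\mathcal C_c^\infty(\Omega)$, $k\in\N$, with pairwise disjoint supports such that, for every $\alpha=\{\alpha_k\}\in\ell_q$, the function $u_\alpha=\sum_k\alpha_ku_k$ belongs to $V_0^m\Lambda^q_w(\Omega)$ and
\begin{equation}\label{E:main_bounds}
\|u_\alpha\|_{\Lambda^q_{w_{opt}}(\Omega)}\ge c\|\alpha\|_{\ell_q},\qquad\|u_\alpha\|_{V_0^m\Lambda^q_w(\Omega)}\le C\|\alpha\|_{\ell_q}.
\end{equation}
\end{theorem}

\begin{proof}
Since $w_{opt}=w_m$, Proposition~\ref{prop:weights} gives \eqref{E:Wopt} and shows that $\Lambda^q_{w_{opt}}=X_m$ is an r.i.\ space. Proposition~\ref{prop:emb} gives \eqref{E:main_emb}.

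\emph{The copy of $\ell_q$.} The radii $r_k=rt_k^{1/n}$ are summable. For a small enough $r>0$, we can therefore line up pairwise disjoint balls $B_k=B(x_k,r_k)$ along a diameter of a ball contained in $\Omega$. The balls $B_k'=B(x_k,r_k/2)$ have measure $\kappa t_k$ with a fixed $\kappa\in(0,1)$. Fix $\eta\in\mathcal C_c^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$, and set
\[
u_k(x)=\frac1{\varphi_m(t_k)}\,\eta\Big(\frac{x-x_k}{r_k}\Big).
\]
As $r_k^m\varphi_m(t_k)=r^m\varphi_0(t_k)$, we have
\begin{equation}\label{E:bumps}
u_k\ge\frac{\chi_{B_k'}}{\varphi_m(t_k)}\qquad\text{and}\qquad|\nabla^iu_k|\lesssim\frac{\chi_{B_k}}{\varphi_0(t_k)}\quad\text{for $i=0,\dots,m$}.
\end{equation}
Let $\alpha\in\ell_q$. Since the balls are disjoint, the first inequality in \eqref{E:bumps} and \eqref{E:steps} with $j=m$ give the first inequality in \eqref{E:main_bounds}. By \eqref{E:steps} with $j=0$, the function $g=\sum_k|\alpha_k|\chi_{B_k}/\varphi_0(t_k)$ satisfies $\|g\|_{X_0}\approx\|\alpha\|_{\ell_q}$. In particular, $g\in L^1$. By \eqref{E:bumps} and dominated convergence, the series defining $u_\alpha$ converges in $W^{m,1}(\R^n)$, and $|\nabla^mu_\alpha|\lesssim g$. Thus $u_\alpha\in V_0^mX_0(\Omega)$, and the second inequality in \eqref{E:main_bounds} holds. The functions $u_k$ are linearly independent, and \eqref{E:main_emb} is bounded from below by $c/C$ on their span. Hence it is not strictly singular.

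\emph{Optimality.} Let $Z$ be an r.i.\ space with $V_0^mX_0(\Omega)\hookrightarrow Z$, and let $f\in X_m$. Take $\alpha_k=f^*(t_k)\varphi_m(t_k)$. Then $\|\alpha\|_{\ell_q}\approx\|f\|_{X_m}$ by \eqref{E:discrete}, and $u_\alpha=f^*(t_k)$ on $B_k'$. Given $\lambda$ with $\mu_f(\lambda)>0$, choose $k\in\N$ with $t_k<\mu_f(\lambda)\le2t_k$. Then $f^*(t_k)>\lambda$ by \eqref{prel:inverse}, and so
\[
\mu_{u_\alpha}(\lambda)\ge|B_k'|=\kappa t_k\ge\frac\kappa2\,\mu_f(\lambda).
\]
By \eqref{prel:dilation} and \eqref{E:main_bounds}, with constants now depending also on $Z$,
\[
\|f\|_Z\le\frac2\kappa\|u_\alpha\|_Z\lesssim\|u_\alpha\|_{V_0^mX_0(\Omega)}\lesssim\|\alpha\|_{\ell_q}\approx\|f\|_{X_m}.
\]
Thus $X_m\hookrightarrow Z$, and $X_m$ is the optimal target.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~4.5]{LM}. The estimates \eqref{E:main_bounds} appear there with the constants $C_2/(1+\varepsilon_1)-\varepsilon_2$ and $C_3$, for a sequence that depends on $\varepsilon_1,\varepsilon_2>0$. With $C_2=c$ and $C_3=C$, our sequence works for all $\varepsilon_1,\varepsilon_2$ at once. For $q>1$, that theorem also imposes two conditions on the dual weight $t^{q'}W(t)^{-q'}w(t)$, neither of which was used above.
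\end{remark}

\end{document}
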